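# Global synchronization threshold of the Kuramoto model with run-and-tumble dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kuramoto model in which each particle redraws its angular velocity from a distribution $g(\omega)$ at a rate $\alpha$. Its critical coupling $K_c$ is known from linear analysis. We prove that, for every even unimodal density $g$, every $\alpha>0$ and every diffusion constant $D\ge0$, $K_c$ is the exact threshold of the nonlinear dynamics. For $K\le K_c$ every initial state relaxes to incoherence, exponentially if $K<K_c$. For $K>K_c$ a coherent stationary state exists. Every solution obeys $r^2\le C[(K-K_c)_++1/t]$, so the transition has neither a jump nor hysteresis. The critical exponent is $1/2$, and the amplitude is obtained in closed form.

## I. Introduction

The Kuramoto model describes rotators whose angular velocities are drawn once from a distribution $g(\omega)$ and whose attraction competes with this disorder [1–3]. Frydel [4] gave the rotators run-and-tumble dynamics by letting them redraw their velocities at random times. The main result of that work is a formula for the coupling $K_c$ at which the incoherent state becomes linearly unstable. Thresholds have also been calculated for Ornstein–Uhlenbeck and telegraph velocities [5,6].

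A linear threshold says nothing about states far from incoherence. Such states matter here, because telegraph velocities, which are run-and-tumble dynamics with a two-valued $g$, are known to produce hysteresis [6,7]. In Ref. [4] the nonlinear regime was examined only by simulation.

Rigorous nonlinear results are available for fixed velocities. Those of Chiba [8] are local. The closest global result is due to Dietert [9]. For $\alpha=D=0$ and square-integrable initial densities, he showed that $\int_0^\infty r^2dt<\infty$ when $K<2/\int_0^\infty|\hat g(t)|\,dt$, where $\hat g$ is the Fourier transform of $g$. This condition reaches $K_c$ for the Gaussian and Lorentz distributions. In general it falls short of $K_c$, and for the uniform distribution it is empty.

Here we show that, with tumbling, the linear threshold is the global one for all even unimodal $g$. From Ref. [9] we borrow the observation that the nonlinear term is skew-Hermitian when the $n$th Fourier mode is given the weight $1/n$. The new ingredient is a sharp resolvent inequality, similar in spirit to Bode's bounds for passive networks [10]. It implies that a field of any strength and time dependence cannot induce, on average, more than the static linear response.

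Section II defines the model and states the result. Section III treats particles in a prescribed field. Section IV makes the field self-consistent and works out examples, and Sec. V concludes.

## II. The model

The phases of $N$ particles obey

$$
d\theta_j=\Big[\omega_j+\frac KN\sum_{k}\sin(\theta_k-\theta_j)\Big]dt+\sqrt{2D}\,dB_j ,
$$

where the $B_j$ are independent Brownian motions. Each $\omega_j$ is redrawn from $g$ at the times of an independent Poisson process of rate $\alpha>0$. For $N\to\infty$, the joint law $f(\theta,\omega,t)$ of one particle satisfies

$$
\partial_tf=D\partial_\theta^2f-\partial_\theta\big\{[\omega+\mathrm{Im}(he^{-i\theta})]f\big\}+\alpha(g\bar f-f), \tag{1}
$$

where $\bar f=\int f\,d\omega$ and

$$
h=Kz,\qquad z=re^{i\psi}=\iint e^{i\theta}f\,d\theta\,d\omega . \tag{2}
$$

With $f=g\rho$, this is the equation of Ref. [4]. We allow any probability measure as the initial state. The drift is Lipschitz, so the solution exists and is unique by the usual Picard iteration [11].

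Unless stated otherwise, $g$ is an even probability density that is non-increasing for $\omega>0$. No smoothness or moments are required. We define

$$
F(s)=\int\frac{g(\omega)\,d\omega}{s-i\omega},\qquad p=D+\alpha,\qquad \beta=1-\alpha F(p).
$$

For real $s>0$ we have $0<sF(s)<1$, so $\beta>0$. The linear threshold of Ref. [4] is

$$
K_c=\frac{2}{F(p)}-2\alpha=\frac{2\beta}{F(p)} . \tag{3}
$$

### A. The nonlinear threshold

Let $\Delta(t)=\|f(t)-f_{\rm inc}\|$ be the total variation norm of the deviation from the incoherent state $f_{\rm inc}=g/2\pi$. Then $r\le\Delta\le2$. We write $x_\pm=\max(\pm x,0)$.

Fix any $K_0>0$. Throughout, $C$, $\lambda$ and $\epsilon$ are positive constants that depend only on $g,\alpha,D,K_0$. The value of $C$ may change from line to line.

**Theorem.** *For $0\le K\le K_0$, every initial state and all $t>0$,*

$$
\Delta(t)\le C\,\Delta(0)\,e^{-\lambda(K_c-K)t}\qquad\text{if }K<K_c, \tag{4}
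$$

$$
\Delta(t)^2\le C\Big[(K-K_c)_++\frac1t\Big]. \tag{5}
$$

*For every $K>K_c$ there is a stationary state with $r>0$. As $K\downarrow K_c$, all such states satisfy*

$$
r^2=\frac{2F(p)^2}{K_c^2\,B}\,(K-K_c)+O\big((K-K_c)^2\big), \tag{6}
$$

*where $B>0$ is given by Eq. (21).*

Thus incoherence attracts all initial states if and only if $K\le K_c$. In that range there is no stationary, rotating, periodic or chaotic coherent state.

## III. The case of a prescribed field

We first drop Eq. (2) and take $h(t)$ to be any measurable complex function with $|h|\le K_0$. Equation (1) is then linear. We denote its propagator by $U(t,s)$.

### A. Loss of memory

We show that every signed measure $\sigma$ of zero total mass satisfies

$$
\|U(t,s)\sigma\|\le Ce^{-\epsilon(t-s)}\|\sigma\|, \tag{7}
$$

with constants independent of $h$. The only property of $g$ needed here is that $g\ge g_0>0$ on some interval.

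Given the Brownian path, $\theta-\sqrt{2D}B_t$ moves without diffusion in the field $he^{-i\sqrt{2D}B_t}$, which has the same modulus as $h$. It therefore suffices to treat $D=0$. By passing to a rotating frame we may take the interval to be $[-2w,2w]$.

By Doeblin's argument, Eq. (7) follows if the laws issued from any two starting points share a fixed positive mass after a fixed time.

Suppose that each of two particles tumbles exactly once in $[0,t]$, at a time $s\le1$. Let $\Theta_j(\omega,t)$, $j=1,2$, be their phases as functions of the new velocity. The drift is $K_0$-Lipschitz in $\theta$, so for $t\ge2$

$$
d\le\partial_\omega\Theta_j\le te^{K_0t},\qquad d=\frac{1-e^{-K_0}}{K_0}. \tag{8}
$$

We claim that the two arcs $\{\Theta_j(\omega,t):|\omega|\le w\}$ intersect for all $t\ge L$, where $L$ depends only on $w$ and $K_0$. Once they intersect they continue to do so, because the $\omega=0$ trajectory through a common point stays in both.

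While the arcs are disjoint, label their endpoints $x_1<x_2<x_3<x_4<x_1+2\pi$. These move with velocities $\omega=-w,w,-w,w$. Put $s_{jk}=\sin[(x_k-x_j)/2]$ and consider the cross ratio

$$
R=\frac{s_{23}s_{14}}{s_{13}s_{24}}\in(0,1).
$$

With $v=\mathrm{Im}(he^{-i\theta})$, the field contributes $[v'(x_j)+v'(x_k)]/2$ to $d\ln s_{jk}/dt$. These contributions cancel in $R$, which is the familiar Möbius invariance of sinusoidal coupling [12]. The remaining terms give

$$
\dot R=-\frac{w\sin(\Lambda/2)}{s_{13}s_{24}}\le-w\sin(\Lambda/2),
$$

where $\Lambda\ge4wd$ is the total length of the two arcs.

The total gap $\gamma=2\pi-\Lambda$ obeys $\dot\gamma\le-4w+K_0\gamma$. If $\gamma$ ever falls to $2w/K_0$, the arcs meet within a further time $1/K_0$. Until then $\sin(\Lambda/2)$ is bounded below, so $R$ decreases at a fixed rate, which is possible only for a bounded time. This proves the claim.

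Now let $t\in[L,L+1]$. By Eq. (8), the larger arcs with $|\omega|\le2w$ share an arc of length at least $\min(2wd,2\pi)$. On it, both phases have density at least $g_0e^{-K_0t}/t$. The assumed pattern of tumbles has probability $\alpha e^{-\alpha t}$. Hence the two phase marginals share a mass $\delta>0$ that does not depend on $h$, on $t\in[L,L+1]$ or on the starting points.

A tumble assigns a velocity independently of the phase. Retaining only particles whose last tumble lies in $[L,L+1]$, we see that the joint laws at time $L+1$ share a mass $(1-e^{-\alpha})\delta$. This proves Eq. (7).

The difference $f-f_{\rm inc}$ obeys Eq. (1) with the source $\mathrm{Re}(he^{-i\theta})f_{\rm inc}$, which has zero mass and norm at most $|h|$. Therefore

$$
\Delta(t)\le Ce^{-\epsilon(t-t_0)}\Delta(t_0)+C\int_{t_0}^te^{-\epsilon(t-s)}|h(s)|\,ds . \tag{9}
$$

### B. A consequence of unimodality

For $\mathrm{Re}\,s>0$ define

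$$
G(s)=\int\frac{g(\omega)\,d\omega}{(p-i\omega)^2(s-i\omega)}=\frac{F(s)-F(p)-F'(p)(s-p)}{(s-p)^2}. \tag{10}
$$

We show that there is a *positive* measure $\nu$, of total mass $\nu_0=-F'(p)>0$, such that

$$
G(s)=\int\frac{d\nu(\omega)}{s-i\omega}. \tag{11}
$$

This is the only step that uses unimodality.

The statement is linear in $g$, and $g$ is a mixture of uniform densities on intervals $[-w,w]$. It is therefore enough to treat one such density. In that case $G(s)\sim\nu_0/s$ at infinity, with $\nu_0=1/(p^2+w^2)$, and the only singularities on the imaginary axis are logarithmic. So $G$ belongs to the Hardy space $H^2$ of the right half-plane, and Eq. (11) holds with $d\nu=\pi^{-1}\mathrm{Re}\,G(i\omega)\,d\omega$. This density is even, and it remains to check its sign for $\omega>0$.

Let $\varphi=\arctan(w/p)$ and $\varphi'=\pi/2-\varphi$. Put

$$
\varsigma=\sin\varphi\cos\varphi=\sin\varphi'\cos\varphi',\qquad 
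l=\frac12\ln\Big|\frac{\omega+w}{\omega-w}\Big|.
$$

Then $wF(p)=\varphi$ and $wF(i\omega)=\frac\pi2\mathbf 1_{\omega<w}-il$. Equation (10) gives

$$
w(p^2+\omega^2)^2\,\mathrm{Re}\,G(i\omega)=(p^2-\omega^2)\Big(\frac\pi2\mathbf 1_{\omega<w}-\varphi\Big)+2p\omega l-\varsigma(p^2+\omega^2).
$$

For $\omega>w$ we have $l\ge w/\omega$, so the right-hand side is at least

$$
\omega^2(\varphi-\varsigma)+p^2(2\tan\varphi-\varphi-\varsigma).
$$

For $\omega<w$ we have $l\ge\omega/w$, so it is at least

$$
p^2(\varphi'-\varsigma)+\omega^2(2\tan\varphi'-\varphi'-\varsigma).
$$

Both expressions are positive, since $\sin x\cos x<x<\tan x$ on $(0,\pi/2)$. This proves Eq. (11). The mass of $\nu$ is $\lim_{s\to\infty}sG(s)=\nu_0$.

### C. A resolvent inequality

Let $T=P+A$ act on a Hilbert space, where $P$ is bounded, positive and boundedly invertible, and $A$ is skew-adjoint. The two operators need not commute. For a vector $u$ put

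$$
c(\omega)=(T-i\omega)^{-1}u,\qquad F(T)u=\int g(\omega)c(\omega)\,d\omega,
$$

$$
\xi(\omega)=(p-i\omega)P^{1/2}c(\omega)-pP^{-1/2}u .
$$

We claim that

$$
\mathrm{Re}\langle u,F(T)u\rangle+\int\|\xi(\omega)\|^2d\nu\le\langle u,Xu\rangle,\qquad X=F(p)-p\nu_0+p^2\nu_0P^{-1}. \tag{12}
$$

The inner product is antilinear in its first argument. The essential point is that $X$ does not depend on $A$.

Suppose first that $A$ is bounded. Since $\langle c,Pc\rangle=\mathrm{Re}\langle u,c\rangle$, expanding the square gives

$$
\|\xi\|^2=p^2\langle u,P^{-1}u\rangle-\mathrm{Re}\big[(p-i\omega)^2\langle u,c\rangle\big].
$$

We insert the identity

$$
(p-i\omega)^2(T-i\omega)^{-1}=-i\omega+(2p-T)+(T-p)^2(T-i\omega)^{-1}.
$$

The first term on the right drops out of the real part. The spectrum of $T$ lies in the open right half-plane, so Eqs. (10) and (11) hold with $s$ replaced by $T$. The other two terms therefore integrate against $\nu$ to

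$$
\nu_0(2p-T)+(T-p)^2G(T)=F(T)-F(p)+p\nu_0 .
$$

This gives Eq. (12) with equality.

For unbounded $A$, use its bounded spectral truncations. The corresponding resolvents are bounded by $\|P^{-1}\|$ and converge strongly. Dominated convergence and Fatou's lemma then give Eq. (12).

### D. The nonlinear response

Let the population start from $f_{\rm inc}$ at $t=0$, and let $\tilde z(t)$ be its order parameter in the field $h$. Define

$$
W=\int_0^\tau\Big[\frac{|h|^2}{K_c}-\mathrm{Re}(h^*\tilde z)\Big]dt .
$$

Since $1/K_c$ is the static linear susceptibility, $W$ measures how far the true response falls short of the linear one. We prove that, with $C$ independent of $\tau$ and $h$,

$$
\int_0^\tau|h|^4dt+\Big(\int_0^\tau e^{-\epsilon(\tau-t)}|h|\,dt\Big)^2\le CW. \tag{13}
$$

#### 1. Fourier modes

Set $h=0$ outside $[0,\tau]$ and work on $I=[0,\tau+1]$. Write $f=g\rho$, and define $\rho(\theta,\omega,t)$ for every real $\omega$ by its evolution equation, with $\rho=1/2\pi$ initially. Let

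$$
c_n=\int e^{in\theta}\rho\,d\theta,\qquad m_n=\int g\,c_n\,d\omega .
$$

Then $|c_n|\le1$ and $m_1=\tilde z$. Dividing the $n$th Fourier equation by $n$ gives, for $n\ge1$,

$$
\frac{\dot c_n}{n}+(P_n-i\omega)c_n+(Jc)_n=u_n, \tag{14}
$$

where

$$
P_n=\frac\alpha n+Dn,\qquad Q_n=\frac\alpha n,\qquad u_n=Q_nm_n+\frac h2\delta_{n1}.
$$

Here $(Jc)_n=(h^*c_{n+1}-hc_{n-1})/2$, except that the term containing $c_0=1$ has been moved into $u_1$. The matrix $J$ is skew-Hermitian, and $u$ does not depend on $\omega$.

We truncate Eq. (14) at $n\le\ell$ by setting $c_{\ell+1}=0$. This approximation converges, for the following reason. The maximum principle bounds $\rho$ and $\partial_\theta\rho$ on $I$ uniformly in $\omega$, so the exact $c_{\ell+1}$ is $O(1/\ell)$. Let $\delta c$ be the truncation error and put

$$
E(t)=\sup_\omega\Big(\sum_{n\le\ell}\frac{|\delta c_n|^2}{n}\Big)^{1/2}.
$$

The skew terms drop out of the energy estimate, which leaves $E(t)\le\int_0^t[\alpha E+O(\ell^{-1/2})]\,ds$. By Gronwall's inequality, each mode converges uniformly in $\omega$ and $t\in I$.

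#### 2. Application of the resolvent inequality

For the truncated system, take the Hilbert space $L^2(\mathbb R;\mathbb C^\ell)$ of functions of time, with

$$
P=\mathrm{diag}(P_n),\qquad A=\mathrm{diag}(1/n)\,\partial_t+J(t).
$$

Set $u=0$ outside $I$. The solution of Eq. (14) that vanishes for $t<0$ then decays exponentially after $I$, so it equals $(T-i\omega)^{-1}u$. In particular $m=F(T)u$ on $I$.

From now on, norms are those of $L^2(I)$. The definition of $u$ gives

$$
\langle u,F(T)u\rangle=\sum_n\frac{\|u_n\|^2}{Q_n}-\frac{\langle u_1,h\rangle}{2\alpha}.
$$

The operator $X$ is diagonal, and $X_1=F(p)$ because $P_1=p$. For the other modes, note that $Q_n\le\min(p,P_n)$ and

$$
F(p)-p\nu_0=\int\frac{2p\,\omega^2g(\omega)}{(p^2+\omega^2)^2}\,d\omega\ge0 .
$$

It follows that $Q_nX_n\le pF(p)<1$.

For the first mode we introduce

$$
\eta=u_1-\frac h{2\beta}=\alpha\Big(m_1-\frac h{K_c}\Big),
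$$

in terms of which

$$
\Big[\frac1\alpha-F(p)\Big]\|u_1\|^2-\frac{\mathrm{Re}\langle u_1,h\rangle}{2\alpha}=\frac\beta\alpha\|\eta\|^2-\frac W2 .
$$

We substitute these relations into Eq. (12), discard the non-negative terms with $n>3$, and let $\ell\to\infty$ using Fatou's lemma. The exact solution thus obeys

$$
\frac\beta\alpha\|\eta\|^2+[1-pF(p)]\sum_{n=2}^3\frac{\|u_n\|^2}{Q_n}+\sum_{n=1}^3\int\|\xi_n(\omega)\|^2d\nu\le\frac W2, \tag{15}
$$

where $\xi_n=\sqrt{P_n}\,[(p-i\omega)c_n-pu_n/P_n]$. In particular $W\ge0$.

#### 3. The quartic term

Call a function *small* if its norm is at most $C\sqrt W$. Fix a bounded interval that carries at least half the mass of $\nu$. By Eq. (15), it contains a velocity $\omega$ at which $\xi_1,\xi_2,\xi_3$ are small. At this $\omega$, write $a=c_1$ and $b=c_2$. Then

$$
\eta,\quad u_2,\quad u_3,\quad (p-i\omega)a-u_1,\quad b,\quad c_3
$$

are all small.

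The definition of $\eta$ and Eq. (14) for $n=1,2$ now give

$$
h=\kappa a+y_1,\qquad \dot a=y_2,\qquad \kappa a^2=\dot b+y_3, \tag{16}
$$

where $y_1,y_2,y_3$ are small. The constant $\kappa=2\beta(p-i\omega)$ is bounded and bounded away from zero.

On $[\tau,\tau+1]$ we have $h=0$, so $a$ and $\dot a$ are both small there. Hence $|a(\tau)|^2\le CW$, and for $0\le t\le\tau$

$$
|a(t)|\le C\sqrt W\,\big(1+\sqrt{\tau-t}\,\big).
$$

Together with $h=\kappa a+y_1$, this bounds the second term of Eq. (13).

For the first term, multiply the last relation in Eq. (16) by $a^{*2}$ and integrate by parts:

$$
\kappa\int_0^\tau|a|^4dt=b(\tau)a^*(\tau)^2-2\int_0^\tau b\,a^*\dot a^*\,dt+\int_0^\tau y_3\,a^{*2}dt .
$$

Since $|a|,|b|\le1$, the right-hand side is at most $CW+C\sqrt W\,(\int_0^\tau|a|^4dt)^{1/2}$ in modulus. Therefore $\int_0^\tau|a|^4dt\le CW$. Finally, $y_1=h-\kappa a$ is bounded pointwise, so $\int|y_1|^4dt\le C\|y_1\|^2\le CW$. This proves Eq. (13).

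## IV. The self-consistent field

### A. Relaxation from an arbitrary state

We now restore $h=Kz$, with $0<K\le K_0$. For $K=0$, Eq. (9) already gives the result. Put $\mu=(K-K_c)/K_c^2$ and note that $1/K_c-1/K\le\mu$.

Fix $t_0<t_1$ and let $\Delta_{\max}$ be the supremum of $\Delta$ on $[t_0,t_1]$. We compare the solution with a test population that starts from $f_{\rm inc}$ at time $t_0$ and feels the same field. By Eq. (7),

$$
|z-\tilde z|\le Ce^{-\epsilon(t-t_0)}\Delta(t_0).
$$

On $[t_0,t_1]$ we therefore have

$$
W=\Big(\frac1{K_c}-\frac1K\Big)\int|h|^2dt+\int\mathrm{Re}[h^*(z-\tilde z)]\,dt\le\mu\int|h|^2dt+C\Delta(t_0)\Delta_{\max}.
$$

We combine this with Eqs. (9) and (13). If $\mu>0$, we use $\mu|h|^2\le\delta|h|^4+\mu^2/4\delta$ with a sufficiently small fixed $\delta$. The result is

$$
\Delta(t_1)^2+\int_{t_0}^{t_1}\big(|h|^4+\mu_-|h|^2\big)dt\le C\big[\Delta(t_0)\Delta_{\max}+\mu_+^2(t_1-t_0)\big].
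$$

The same bound holds with any earlier endpoint in place of $t_1$. Taking the supremum gives $\Delta_{\max}^2\le C[\Delta(t_0)^2+\mu_+^2(t_1-t_0)]$.

Young's convolution inequality, applied to Eq. (9), gives $\int\Delta^kdt\le C\Delta(t_0)^k+C\int|h|^kdt$ for $k=2,4$. We arrive at the central estimate,

$$
\Delta(t_1)^2+\int_{t_0}^{t_1}\big(\Delta^4+\mu_-\Delta^2\big)dt\le C\big[\Delta(t_0)^2+\mu_+^2(t_1-t_0)\big]. \tag{17}
$$

It holds for every solution and every pair of times.

For $K<K_c$, Eq. (17) gives $\Delta(t_0+L)\le C\Delta(t)$ whenever $t_0\le t\le t_0+L$. Using this in the integral gives

$$
\mu_-L\,\Delta(t_0+L)^2\le C\Delta(t_0)^2 .
$$

Thus $\Delta$ is halved in every interval of length $4C/\mu_-$, which proves Eq. (4).

To prove Eq. (5), let $S(t)$ be the supremum of $\Delta(t)^2$ over all initial states. It is non-increasing, because any later state can serve as an initial one. Suppose $\mu_+L\le1$. By Eq. (17), each solution has a time $t\in[L,2L]$ at which $\Delta(t)^4\le C[S(L)/L+\mu_+^2]$. Applying Eq. (17) again from that time gives

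$$
2L\,S(2L)\le C\big[\sqrt{L\,S(L)}+1\big].
$$

Since $LS(L)\le4$ for $L\le1$, induction over doublings shows that $LS(L)$ is bounded by a constant whenever $\mu_+L\le1$. For $t>1/\mu_+$ we have $S(t)\le S(1/\mu_+)\le C\mu_+$. This proves Eq. (5).

### B. Finite populations

Because Eq. (5) covers all initial measures, it also controls the order parameter $z_N=N^{-1}\sum_je^{i\theta_j}$ of $N$ particles at arbitrarily late times.

Condition on the configuration at time $t-L$, and start Eqs. (1) and (2) from its empirical measure. Following the standard coupling [11], let auxiliary particles have the same starting points, noises and tumbles as the true ones, but feel the field $Kz$. They are independent, and their empirical order parameter has mean $z$ and variance at most $1/N$. Gronwall's inequality gives

$$
\mathbb E|z_N(t)-z(t)|^2\le \frac{e^{4K_0L}}{N}.
$$

With $L=\ln N/(8K_0)$, we obtain for $N\ge2$ and all $t\ge L$

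$$
\mathbb E|z_N(t)|^2\le C\Big[(K-K_c)_++\frac1{\ln N}\Big]. \tag{18}
$$

Hence coherence is absent for $K\le K_c$ even if the limit $t\to\infty$ is taken before $N\to\infty$. We do not claim that the dependence on $N$ is optimal.

### C. Stationary states for $K>K_c$

For a constant field $h\ge0$, Eq. (7) gives a unique stationary law. Its order parameter $M(h)$ is real, by the symmetry $(\theta,\omega)\to(-\theta,-\omega)$. It is continuous in $h$, because Eq. (7) makes it a locally uniform limit of finite-time responses. Up to rotation, the coherent stationary states correspond to the solutions of

$$
\frac{M(h)}h=\frac1K,\qquad h>0. \tag{19}
$$

We solve the stationary form of Eq. (14) in powers of $h$, as in the usual weakly nonlinear analysis [13,14]. Each order requires solving $(P_n-i\omega)c_n-Q_nm_n=y(\omega)$ for a bounded function $y$. This has a bounded solution because $Q_nF(P_n)<1$. Only the powers $h^n,h^{n+2},\dots$ occur in $c_n$.

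Truncated at order $h^4$, the series solves Eq. (1) up to a source of zero mass and norm $O(h^5)$. By Eq. (7), it differs from the true stationary law by $O(h^5)$, so the expansion is valid even for $D=0$.

With $q=P_2=2D+\alpha/2$, the leading terms are

$$
c_1=\frac{h}{2\beta(p-i\omega)},\qquad 
c_2=\frac{h^2}{4\beta(q-i\omega)}\Big[\frac1{p-i\omega}+\frac{\alpha H}{2-\alpha F(q)}\Big].
$$

Inserting $c_2$ into the equation for the first mode gives

$$
M(h)=\frac h{K_c}-\frac{B}{8\beta^2}h^3+O(h^5), \tag{20}
$$

where

$$
B=G(q)+\frac{\alpha H^2}{2-\alpha F(q)},\qquad H=\int\frac{g(\omega)\,d\omega}{(p-i\omega)(q-i\omega)}. \tag{21}
$$

The number $H$ is real, $\alpha F(q)<2$, and $G(q)>0$ by Eq. (11). Hence $B>0$.

The ratio $M(h)/h$ tends to $1/K_c$ as $h\to0$ and to zero as $h\to\infty$. Equation (19) therefore has a solution for every $K>K_c$. By Eq. (5), all its solutions tend to zero as $K\downarrow K_c$, so Eq. (20) applies to all of them. Substituting $h=Kr$ and using Eq. (3) gives Eq. (6). This completes the proof of the theorem.

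#### Concrete examples

For a **Lorentz distribution** of half-width $\omega_0$, we have $F(s)=1/(s+\omega_0)$, and Eq. (6) becomes

$$
r^2\simeq\frac{2D+\omega_0}{2(D+\omega_0)^2}\,(K-K_c).
$$

Like the threshold $K_c=2(D+\omega_0)$ found in Ref. [4], the amplitude is independent of $\alpha$. At $D=0$ it agrees with Kuramoto's formula $r^2=1-2\omega_0/K$ [1].

For a **uniform distribution** on $[-\omega_0,\omega_0]$ with $D=\alpha=0$, the order parameter jumps to $\pi/4$ at the threshold [15]. Equation (5) shows that any positive tumbling rate removes this jump. For $D=0$ and $\alpha\ll\omega_0$, the expansion

$$
F(s)=\frac{\pi}{2\omega_0}-\frac{s}{\omega_0^2}+\frac{s^3}{3\omega_0^4}+\dots
$$

gives $B\simeq4\alpha/(3\omega_0^4)$. The slope at onset is then

$$
\frac{d(r^2)}{dK}\Big|_{K_c}\simeq\frac{3\pi^4}{128\,\alpha},
$$

and it diverges as the quenched model is approached.

A **bimodal distribution** shows that unimodality cannot simply be dropped. For two equal peaks at $\pm\omega_0$, we have $F(s)=s/(s^2+\omega_0^2)$, and Eq. (21) evaluates to

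$$
B=\frac{p^2q-2(p+D)\omega_0^2}{(p^2+\omega_0^2)^2(\omega_0^2+2Dq)} .
$$

The stationary instability precedes the Hopf instability of Ref. [4] when $\omega_0<p$. Within that range, $B$ is negative for

$$
\frac{4D+\alpha}{4(2D+\alpha)}<\frac{\omega_0^2}{p^2}<1 .
$$

This sign persists if the peaks are broadened into narrow boxes, for which Eqs. (7) and (20) remain valid. Coherent stationary states then exist below $K_c$. At $\alpha=0$ the lower boundary reduces to the known value $\omega_0=D/\sqrt2$ [13]. At $D=0$ it is $\omega_0=\alpha/2$, consistent with the hysteresis reported in Ref. [6].

## V. Conclusion

For every even unimodal velocity density, the critical coupling of Ref. [4] is the exact global threshold of the Kuramoto model with run-and-tumble dynamics. Below it, all states relax exponentially to incoherence. At the threshold, they relax at least as fast as $t^{-1/2}$. Above it, no solution sustains an order parameter larger than a constant times $\sqrt{K-K_c}$, and the stationary states attain this order with the amplitude in Eq. (6).

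We have not proved that the coherent state is unique or attracting for $K>K_c$. The proof also requires $\alpha>0$, and its constants are not uniform as $\alpha\to0$.
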